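# A short proof of the bounds for memory-constrained adversarial hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Managoli and Prabhakaran determined, to within one state, the minimax error of a finite-state machine that tests between two convex sets of distributions against an adaptive adversary. We give a short, self-contained proof of their theorem. The upper bound follows from one drift inequality. The lower bound follows from one separating hyperplane and Hellman and Cover's flow comparison, which we prove as well. In a separate final section we show that their upper bound is the exact minimax error.

## 1. Introduction

### The problem

Let $\mathcal P_0,\mathcal P_1$ be nonempty closed convex sets of distributions on a finite alphabet $\mathcal X$. The letter $p$, with or without decorations, denotes a member of $\mathcal P_0$, and $q$ denotes a member of $\mathcal P_1$. We write $p[f]=\sum_x p(x)f(x)$. Inequalities between vectors or matrices are entrywise.

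A *machine* on the states $\{1,\dots,S\}$ consists of an initial state $R_0$, a transition rule $\pi(t\mid s,x)$ and an output map $\hat H$ with values in $\{0,1\}$. At time $n$ it reads a sample $X_n$ and draws its new state $R_n$ from $\pi(\cdot\mid R_{n-1},X_n)$. Under hypothesis $h$, an adversary who has seen all earlier samples and states chooses the law of $X_n$ from $\mathcal P_h$. The minimax error is

$$
P_e^*(S)=\inf_{\text{machines}}\ \sup_{\text{adversaries}}\ \max_{h\in\{0,1\}}\ \limsup_{n\to\infty}\frac1n\sum_{i=1}^n \mathbb P_h\big[\hat H(R_i)\ne h\big].
$$

With suprema over functions $f,g:\mathcal X\to[0,\infty)$, and with $0/0=0$, define

$$
\gamma=\sup_{f,g}\ \min_{p,q}\ \frac{q[f]\,p[g]}{q[g]\,p[f]},
\qquad
C=\sup_{f,g}\ \min_{p,p',q,q'}\ \frac{q[f]\,p[g]}{q'[g]\,p'[f]}.
$$

The ratios do not change when $f$ or $g$ is rescaled, so these are the constants of [1], where $f$ and $g$ are normalised. Clearly $1\le C\le\gamma\le\infty$. We allow infinite values, with $1/\infty=0$ and $\gamma^0=1$.

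**Theorem 1** (Managoli and Prabhakaran [1, Theorem 1]). *For every $S\ge2$,*

$$
\frac1{1+\sqrt{\gamma^{S-1}}}\ \le\ P_e^*(S)\ \le\ \frac1{1+\sqrt{C\gamma^{S-2}}}.
$$

### Previous work

Hellman and Cover [2] settled the case where both sets are singletons, in which $C=\gamma$. The general theorem is from [1], and I know of no proof of it by other authors. That paper also shows that the upper bound is exact when $S=2$, and that the two bounds coincide under a weak least-favourability condition.

For the upper bound, [1] perturbs the machine to make it irreducible and averages the adversary's choices state by state. It then takes subsequential limits of occupation measures, solves the balance equations, and separately bounds the mass of the interior states. For the lower bound, it proves a minimax identity by four applications of an extended-real version of Sion's theorem, with the accompanying semicontinuity and domain arguments. It then cites the converse of [2].

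### What is new

1. **Upper bound (Section 2).** One explicit potential function handles the end states, the interior states and the adversary's adaptivity together. No stationary distribution, subsequence or regularisation is needed, and the estimate holds at every finite time.
2. **Lower bound (Section 3).** The minimax identity is reduced to a single separation of two convex sets in $\mathbb R^{2|\mathcal X|}$.
3. **Exact value (Section 4).** The upper bound is an equality for every $S\ge3$, which closes the gap left in [1]. This section is not needed for Theorem 1.

The machine in Section 2 is the weighted counter of [1], which builds on [2]. The flow comparison in Section 3.2 is Hellman and Cover's. Drift inequalities go back to Foster [3], and Section 3.3 uses the standard vanishing-discount device [4]. The authors of [1] report that their first draft used a martingale argument, which they later replaced. I have not seen that draft, and it may share ideas with Section 2.

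We use no result of [1] or [2]. Besides the separating hyperplane theorem, we use three textbook facts:

- A stochastic matrix with positive entries has a unique stationary law. This law is positive, is the limit law of the chain, and depends continuously on the matrix.
- The powers of any finite stochastic matrix have a Cesàro limit [4, Appendix A].
- Cesàro convergence implies Abel convergence to the same limit [5].

## 2. The upper bound

Fix positive reals $a<\sqrt\gamma$ and $c<\sqrt C$, and put $K=ca^{S-2}$. It suffices to build a machine with error at most $1/(1+K)$.

**The weights.** There are nonnegative functions $f,g,F,G$ such that, for all $p,p',q,q'$,

$$
\begin{aligned}
p[g]&>a\,p[f], &\qquad p[G]&>c\,p'[F],\\
q[f]&>a\,q[g], &\qquad q[F]&>c\,q'[G].
\end{aligned}
\tag{1}
$$

Indeed, choose $f,g$ for which the minimum in the definition of $\gamma$ exceeds $a^2$. Then $p[g]$ and $q[f]$ are always positive, and the numbers $u=\max_p p[f]/p[g]$ and $v=\max_q q[g]/q[f]$ satisfy $a^2uv<1$. Multiplying $f$ by any number strictly between $av$ and $1/(au)$ gives the left column of (1). The right column follows in the same way from the definition of $C$, using $u=\max p'[F]/p[G]$ and $v=\max q'[G]/q[F]$. After a common rescaling, all four functions are at most $1/2$.

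**The machine.** Let $0<\delta\le1$. On reading $x$, the machine moves

- from $1$ to $2$ with probability $\delta F(x)$;
- from an interior state $s$ to $s+1$ with probability $f(x)$, and to $s-1$ with probability $g(x)$;
- from $S$ to $S-1$ with probability $\delta G(x)$.

Otherwise it stays put. It outputs $0$ in state $1$ and $1$ in state $S$. The other outputs and the initial state are arbitrary.

**The drift.** Assume hypothesis $0$. Put $\alpha=c^{-1}\min_p p[G]>0$, so that $p[F]\le\alpha$ and $p[G]\ge c\alpha$ for every $p$. Define

$$
V(1)=0,\qquad V(s+1)=V(s)+a^{s-1}.
$$

Condition on any history that ends in state $s$, and let $p$ be the adversary's next choice. The expected change in $V$ is

$$
\begin{cases}
\delta\,p[F]\ \le\ \delta\alpha, & s=1,\\[2pt]
-a^{s-2}\big(p[g]-a\,p[f]\big), & 1<s<S,\\[2pt]
-a^{S-2}\,\delta\,p[G]\ \le\ -K\delta\alpha, & s=S.
\end{cases}
$$

By (1) and compactness of $\mathcal P_0$, the middle expression is at most a negative constant independent of $\delta$. For small $\delta$ it is therefore also at most $-K\delta\alpha$. Hence, against every adversary,

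$$
\mathbb E_0\big[V(R_{i+1})-V(R_i)\big]\ \le\ \delta\alpha\,\big(1-(1+K)\,\mathbb P_0[R_i\ne1]\big).
$$

Sum over $i=1,\dots,n$. The left side telescopes and is at least $-V(S)$, so

$$
\frac1n\sum_{i=1}^n\mathbb P_0[R_i\ne1]\ \le\ \frac1{1+K}\Big(1+\frac{V(S)}{\delta\alpha n}\Big).
$$

The machine is correct in state $1$, so its asymptotic error under hypothesis $0$ is at most $1/(1+K)$.

Reversing the order of the states and exchanging $(f,F)$ with $(g,G)$ gives the same bound under hypothesis $1$, again for all small $\delta$. Letting $a\uparrow\sqrt\gamma$ and $c\uparrow\sqrt C$ proves the upper bound. ∎

## 3. The lower bound

We may assume $\gamma<\infty$.

### 3.1 A hard pair of distributions

**Lemma.** *There are $p^*\in\mathcal P_0$, $q^*\in\mathcal P_1$ and $m,M>0$ such that*

$$
m\,p^*\le q^*\le M\,p^*,\qquad M/m=\gamma.
$$

*Proof.* Consider the subset

$$
Z=\big\{\,t(\gamma p,\,-p)+(1-t)(-q,\,q)\ :\ p\in\mathcal P_0,\ q\in\mathcal P_1,\ 0\le t\le1\,\big\}
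$$

of $\mathbb R^{\mathcal X}\times\mathbb R^{\mathcal X}$. It is the convex hull of two compact convex sets, so it is compact and convex.

Suppose that $Z$ misses the nonnegative orthant. Then some linear functional $(f,g)$ is nonnegative on the orthant and negative on $Z$. Thus $f,g\ge0$, and taking $t=1$ and $t=0$ gives

$$
\gamma\,p[f]<p[g],\qquad q[g]<q[f]\qquad\text{for all }p,q.
$$

For this $(f,g)$, the minimum in the definition of $\gamma$ exceeds $\gamma$, which is a contradiction.

So $Z$ contains a nonnegative point. That is, $t\,p^*\le(1-t)\,q^*\le\gamma t\,p^*$ for some $p^*,q^*,t$. This forces $0<t<1$. Take $m=t/(1-t)$ and $M=\gamma m$. ∎

The adversary now draws the samples independently from $p^*$ under hypothesis $0$ and from $q^*$ under hypothesis $1$. The states of any machine then form a Markov chain, whose transition matrices $P$ and $Q$ under the two hypotheses satisfy $mP\le Q\le MP$.

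### 3.2 Positive machines

Call a machine *positive* if every $\pi(t\mid s,x)$ is positive. For such a machine, let $\mu,\nu$ be the stationary laws of $P,Q$. Put $\ell_s=\nu(s)/\mu(s)$, and number the states so that $\ell_1\le\dots\le\ell_S$.

Fix $1\le k<S$. In stationarity, the flow out of $\{1,\dots,k\}$ equals the flow into it:

$$
J_0:=\sum_{s\le k<t}\mu(s)P(s,t)=\sum_{s\le k<t}\mu(t)P(t,s)>0.
$$

Define $J_1$ likewise from $\nu$ and $Q$. Comparing the inward flows term by term, and then the outward flows, gives

$$
m\,\ell_{k+1}\ \le\ J_1/J_0\ \le\ M\,\ell_k.
\tag{2}
$$

Hence $\ell_{k+1}\le\gamma\ell_k$, and so $\ell_S/\ell_1\le\gamma^{S-1}$.

Let $A$ and $B$ be the sets of states with outputs $0$ and $1$ respectively. The error is $e=\max\{\mu(B),\nu(A)\}$, and

$$
1-e\le\nu(B)\le\ell_S\,e,\qquad 1-e\le\mu(A)\le e/\ell_1.
$$

Multiplying these inequalities gives

$$
e\ \ge\ \frac1{1+\sqrt{\ell_S/\ell_1}}.
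\tag{3}
$$

This proves the lower bound for positive machines.

### 3.3 Arbitrary machines

Given any machine $\pi$ and $0<\varepsilon<1$, put

$$
\rho_\varepsilon(t)=(1-\varepsilon)\mathbf 1\{t=R_0\}+\varepsilon/S,
\qquad
\pi_\varepsilon(t\mid s,x)=(1-\varepsilon)\pi(t\mid s,x)+\varepsilon\rho_\varepsilon(t).
$$

The machine $\pi_\varepsilon$, with the same outputs, is positive. If $\pi$ induces the matrix $P$, then the stationary law of $\pi_\varepsilon$ solves $\mu_\varepsilon=(1-\varepsilon)\mu_\varepsilon P+\varepsilon\rho_\varepsilon$. Since Cesàro convergence implies Abel convergence,

$$
\mu_\varepsilon=\rho_\varepsilon\sum_{i\ge0}\varepsilon(1-\varepsilon)^iP^i
\ \longrightarrow\
\lim_{n\to\infty}\frac1n\sum_{i=1}^nP^i(R_0,\cdot)
\qquad(\varepsilon\to0).
\tag{4}
$$

The same holds for $Q$. So the errors of $\pi_\varepsilon$ converge to those of $\pi$, and the lower bound passes to $\pi$. This completes the proof of Theorem 1. ∎

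## 4. Supplement: the upper bound is exact

**Theorem 2.** *For every $S\ge3$,*

$$
P_e^*(S)=\frac1{1+\sqrt{C\gamma^{S-2}}}.
$$

The same formula for $S=2$ is proved in [1, Appendix A]. The idea for larger $S$ is that (2) uses only one of the two likelihood-ratio bounds at each end state, so the adversary can choose better distributions there.

*Proof.* Call the right side $e^*$. By Section 2, it remains to prove $P_e^*(S)\ge e^*$, and we may assume $\gamma<\infty$. Keep $p^*,q^*,m,M$ from the Lemma.

**Step 1: two one-sided pairs.** Repeat the proof of the Lemma with the set of all points

$$
t(Cp',\,-p)+(1-t)(-q,\,q').
$$

A separating functional would satisfy $Cp'[f]<p[g]$ and $q'[g]<q[f]$ for all $p,p',q,q'$, contradicting the definition of $C$. So the set has a nonnegative point, and again $0<t<1$. This gives pairs $(p^+,q^+)$, $(p^-,q^-)$ and numbers $M_+,m_->0$ with

$$
q^+\le M_+\,p^+,\qquad q^-\ge m_-\,p^-,\qquad M_+/m_-\le C.
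\tag{5}
$$

If $M_+>M$, replace $(p^+,q^+,M_+)$ by $(p^*,q^*,M)$. If $m_-<m$, replace $(p^-,q^-,m_-)$ by $(p^*,q^*,m)$. This preserves (5) and ensures that $M_+\le M$ and $m_-\ge m$.

**Step 2: positive machines.** Number the states as in Section 3.2. For $\theta\in[0,1]$, let the adversary use $p_s$ or $q_s$, according to the hypothesis, whenever the machine is in state $s$, where

$$
(p_s,q_s)=
\begin{cases}
(1-\theta)(p^*,q^*)+\theta\,(p^+,q^+), & s=1,\\
(p^*,q^*), & 1<s<S,\\
(1-\theta)(p^*,q^*)+\theta\,(p^-,q^-), & s=S.
\end{cases}
$$

The stationary ratios $\ell_s$ are continuous in $\theta$. The condition that $\ell_1\le\ell_s\le\ell_S$ for all $s$ is closed and holds at $\theta=0$. Take the largest $\theta$ for which it holds, and renumber the interior states so that $\ell_1\le\dots\le\ell_S$.

We have $q_s\le Mp_s$ for $s<S$ and $q_s\ge mp_s$ for $s>1$. These are the only bounds used to derive (2), so $\ell_{k+1}\le\gamma\ell_k$ still holds for every $k$. There are two cases.

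- Suppose $\theta<1$. Then $\ell_1=\ell_2$ or $\ell_{S-1}=\ell_S$, since otherwise $\theta$ could be increased. Hence $\ell_S/\ell_1\le\gamma^{S-2}\le C\gamma^{S-2}$.

- Suppose $\theta=1$. For $k=1$, all the outward flow starts at state $1$, so $M$ may be replaced by $M_+$ in (2). For $k=S-1$, all the inward flow starts at state $S$, so $m$ may be replaced by $m_-$. Hence
$$
\frac{\ell_S}{\ell_1}\ \le\ \frac{M_+}{m}\cdot\gamma^{S-3}\cdot\frac{M}{m_-}\ \le\ C\gamma^{S-2}.
$$

In both cases, (3) shows that the error under one of the hypotheses is at least $e^*$.

**Step 3: finitely many strategies suffice.** Call a strategy *pure* if it assigns to each state one of $p^*,p^+,p^-$ (under hypothesis $0$) or one of $q^*,q^+,q^-$ (under hypothesis $1$). We claim that the strategy found in Step 2, under the hypothesis where its error is at least $e^*$, can be made pure without decreasing that error.

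Let $P',P''$ be positive stochastic matrices that differ only in row $s$, with stationary laws $\mu',\mu''$. For $\lambda\in[0,1]$, put

$$
\mu=(1-\lambda)\mu'+\lambda\mu'',\qquad \tau=\lambda\mu''(s)/\mu(s).
$$

Then

$$
\mu\big((1-\tau)P'+\tau P''\big)=(1-\lambda)\mu'P'+\lambda\mu''P''=\mu.
$$

As $\lambda$ runs over $[0,1]$, so does $\tau$. Thus the stationary error for any mixture of $P'$ and $P''$ is a convex combination of their two errors, and one of those two is at least as large. Applying this at state $1$ and then at state $S$ proves the claim.

**Step 4: arbitrary machines.** Given any machine $\pi$, apply Steps 2 and 3 to $\pi_\varepsilon$. There are only finitely many pure strategies. So one fixed hypothesis and one fixed pure strategy give error at least $e^*$ along a sequence $\varepsilon\to0$. Under that strategy $\pi$ induces a fixed transition matrix, so (4) applies and the error of $\pi$ is at least $e^*$. ∎
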